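\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\usepackage[framemethod=tikz]{mdframed}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\vre}{\vr_\ep}
\newcommand{\rb}{\overline{\vr}}
\newcommand{\vc}[1]{{\bm #1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\vue}{\vu_\ep}
\newcommand{\vh}{\vc{h}_\ep}
\newcommand{\vV}{\vc{V}}
\newcommand{\vw}{\vc{w}}
\newcommand{\bfphi}{\boldsymbol{\varphi}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\Div}{{\rm div}_x}
\newcommand{\Curl}{{\rm curl}_x}
\newcommand{\Grad}{\nabla_x}
\newcommand{\Del}{\Delta_x}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}
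\newcommand{\intO}[1]{\int_\Omega #1\dx}
\newcommand{\intQ}[1]{\int_0^T\!\!\int_\Omega #1\dx\dt}
\newcommand{\aleq}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Step}[1]{\medskip\noindent\underline{\bf #1}}
\DeclareMathOperator*{\esssup}{ess\,sup}

\mdfdefinestyle{MyFrame}{linecolor=black,outerlinewidth=1pt,roundcorner=5pt,
innertopmargin=\baselineskip,innerbottommargin=\baselineskip,
innerrightmargin=10pt,innerleftmargin=10pt}

\title{On a small rigid body in a planar compressible viscous fluid\\ at low and at fixed Mach number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous fluid with pressure $a\vr^\gamma$, $\gamma>1$, which fills a bounded planar domain and contains a moving rigid body of diameter $\ep\to0$. If the Mach number is $\ep^m$, with any $m>0$, the velocity converges to the Leray solution of the incompressible Navier--Stokes system. The data may be ill prepared, and the shape and the mass of the body are arbitrary. For a freely moving body and smooth well prepared data, the Mach number may vanish at any rate. We also show that a freely moving body is negligible at \emph{fixed} Mach number. This holds for every mass if $\gamma\geq2$, and for every $\gamma>1$ if the mass is $o(|\log\ep|^{-2})$. The body may touch the boundary.
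\end{abstract}

\section{Introduction}

A rigid body shrinking to a point should leave no trace in a viscous flow. In the plane this is a borderline question, since the capacity of a body of diameter $\ep$ is as large as $1/|\log\ep|$.

The incompressible case is well understood. Iftimie, Lopes Filho, and Nussenzveig Lopes \cite{ILN} treated a fixed obstacle, Lacave and Takahashi \cite{LT} a moving disk, and He and Iftimie \cite{HI} a body of large density. Clouds of bodies were considered by Feireisl, Roy, and Zarnescu \cite{FRZ3} and, recently, by Bravin et al.\ \cite{BFRZ}.

For compressible fluids in three dimensions, we refer to Bravin and Ne\v casov\'a \cite{BN} and to Feireisl, Roy, and Zarnescu \cite{FRZ2}. The latter paper covers a ball and all $\gamma>\frac32$, under restrictions on the density of the ball. In two dimensions, Bravin \cite{B} proved that a \emph{fixed} obstacle is negligible if $\gamma>2$.

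The only result known to us on a \emph{moving} body in a planar compressible fluid is that of Feireisl, Roy, and Zarnescu \cite{FRZ1}. They take the Mach number $\ep^m$ with $\min\{m,2m/\gamma\}>3$, smooth well prepared data, and a body whose speed is uniformly $o(1/\ep)$. For a freely moving body, the last condition is ensured by letting its density tend to infinity. We remove these restrictions. We then turn to fixed Mach number, that is, to the planar problem described as open in \cite{FRZ1}.

\subsection{Problem formulation}

Let $\Omega\subset R^2$ be a bounded Lipschitz domain, and let $\delta=\delta_\ep\in(0,1]$ denote the Mach number.

\begin{mdframed}[style=MyFrame]
\textsc{Navier--Stokes system.}
\begin{align}
\partial_t\vr+\Div(\vr\vu)&=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1{\delta^2}\Grad p(\vr)&=\Div\mathbb S(\Grad\vu),\qquad \vu|_{\partial\Omega}=0,\label{i2}\\
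\mathbb S(\Grad\vu)=\mu\left(\Grad\vu+\Grad^t\vu-\Div\vu\,\mathbb I\right)&+\lambda\Div\vu\,\mathbb I,\qquad p(\vr)=a\vr^\gamma,\label{i3}
\end{align}
where $\mu>0$, $\lambda\geq0$, $a>0$, $\gamma>1$.
\end{mdframed}

At time $t$ the body lies in the ball $B_{\ep,t}=\{|x-\vh(t)|\leq\ep\}$, which need not be contained in $\Omega$. The momentum equation is imposed in $\Omega_{\ep,t}=\Omega\setminus B_{\ep,t}$. We fix a reference density $\rb>0$ and set
\[
H(\vr)=\frac1{\gamma-1}\Big(p(\vr)-p'(\rb)(\vr-\rb)-p(\rb)\Big).
\]
The initial density and momentum are denoted $\vr_{0,\ep}$ and $\vc m_{0,\ep}$. For a vector field $\bfphi$, we write
\begin{align*}
\mathcal N_\ep[\bfphi]&=\intQ{\Big[\vre\vue\cdot\partial_t\bfphi+\big(\vre\vue\otimes\vue-\mathbb S(\Grad\vue)\big):\Grad\bfphi\Big]}+\intO{\vc m_{0,\ep}\cdot\bfphi(0,\cdot)},\\
\mathcal M_\ep[\bfphi]&=\mathcal N_\ep[\bfphi]+\frac1{\delta^2}\intQ{p(\vre)\Div\bfphi}.
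\end{align*}

\subsection{Main results}

The first four hypotheses are a slightly weaker form of those in \cite{FRZ1}. They say nothing about the body itself.

\begin{itemize}
\item[{\bf(H1)}] $\vh\in W^{1,2}(0,T;R^2)$, $\vre\geq0$, and $\vue\in L^2(0,T;W^{1,2}_0(\Omega;R^2))$.

\item[{\bf(H2)}] The identity
\begin{align*}
&\intQ{\Big[b(\vre)(\partial_t\varphi+\vue\cdot\Grad\varphi)+\big(b(\vre)-b'(\vre)\vre\big)\Div\vue\,\varphi\Big]}\\
&\qquad=-\intO{b(\vr_{0,\ep})\varphi(0,\cdot)}
\end{align*}
holds for all $\varphi\in C^1_c([0,T)\times R^2)$, both for $b(z)=z$ and for every $b\in C^1[0,\infty)$ with $b'$ compactly supported.

\item[{\bf(H3)}] $\mathcal M_\ep[\bfphi]=0$ for all $\bfphi\in C^1_c([0,T)\times\Omega;R^2)$ vanishing near $\{(t,x)\,|\,x\in B_{\ep,t}\}$.

\item[{\bf(H4)}] There are numbers $E_\ep$, bounded as $\ep\to0$, such that for a.a.\ $\tau\in(0,T)$,
\begin{align}
\int_{\Omega_{\ep,\tau}}\Big[\frac12\vre|\vue|^2+\frac{H(\vre)}{\delta^2}\Big](\tau,\cdot)\dx+\int_0^\tau\!\!\intO{\mathbb S(\Grad\vue):\Grad\vue}\dt&\leq E_\ep,\label{en}\\
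\int_{\Omega_{\ep,0}}\Big[\frac{|\vc m_{0,\ep}|^2}{2\vr_{0,\ep}}+\frac{H(\vr_{0,\ep})}{\delta^2}\Big]\dx&\leq E_\ep.\label{en0}
\end{align}
\end{itemize}

The next hypothesis describes a rigid body, which may be driven by an external force. The last one says that the body is \emph{free}, meaning that it is moved by the fluid alone. Appendix \ref{Ap} derives them from the usual weak formulation.

\begin{itemize}
\item[{\bf(H5)}] For each $t$, the body $\mathcal S_\ep(t)\subset B_{\ep,t}\cap\overline\Omega$ is the closure of a connected open set of diameter $\ep$. On $\mathcal S_\ep(t)$ we have
\[
\vue=\vh'(t)+\omega_\ep(t)(x-\vh(t))^\perp,\qquad \vre=0,
\]
and $\vr_{0,\ep}$, $\vc m_{0,\ep}$ vanish on $\mathcal S_\ep(0)$. The inequalities \eqref{en}, \eqref{en0} hold with $\Omega\setminus\mathcal S_\ep(t)$ in place of $\Omega_{\ep,t}$.

\item[{\bf(H6)}] The body has a mass $M_\ep>0$ and an initial velocity $\vc Y_\ep$ with $\frac12M_\ep|\vc Y_\ep|^2\leq E_\ep$. If $\bfphi\in C^1_c([0,T)\times\Omega;R^2)$ equals $\bxi(t)$ near $\{(t,x)\,|\,x\in B_{\ep,t}\}$, then
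\[
\mathcal M_\ep[\bfphi]=-M_\ep\int_0^T\vh'\cdot\bxi'\dt-M_\ep\vc Y_\ep\cdot\bxi(0).
\]
The energy inequality in (H5) remains true when $\frac12M_\ep|\vh'(\tau)|^2$ is added to its left--hand side.
\end{itemize}

Let $\mathbb P$ be the Helmholtz projection. For $\vu_0\in L^2(\Omega;R^2)$, the problem
\begin{equation}\label{NS}
\rb\,\partial_t\vu+\rb\,\Div(\vu\otimes\vu)+\Grad\Pi=\mu\Del\vu,\quad\Div\vu=0,\quad\vu|_{\partial\Omega}=0,\quad\vu(0,\cdot)=\mathbb P\vu_0
\end{equation}
has exactly one weak solution in $L^\infty(0,T;L^2)\cap L^2(0,T;W^{1,2}_0)$. This \emph{Leray solution} belongs to $C([0,T];L^2)$ and satisfies the energy equality, see \cite[Chapter III]{T}.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[Low Mach number]\label{T1}
Let $\gamma>1$ and $\delta\to0$, and assume {\rm(H1)--(H4)}. Suppose that
\begin{gather}
\one_{\Omega_{\ep,0}}\vc m_{0,\ep}\to\rb\vu_0\ \mbox{in}\ \mathcal D'(\Omega;R^2),\quad\vu_0\in L^2(\Omega;R^2),\label{data}\\
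(\ep+\delta^\kappa)\|\vh'\|_{L^2(0,T)}\to0\ \mbox{for some}\ \kappa\in(0,1).\label{speed}
\end{gather}
Then
\begin{equation}\label{conv}
\esssup_{\tau\in(0,T)}\|\vre(\tau,\cdot)-\rb\|_{L^\gamma(\Omega_{\ep,\tau})}\to0,\qquad\vue\to\vu\ \mbox{weakly in}\ L^2(0,T;W^{1,2}_0(\Omega;R^2)),
\end{equation}
where $\vu$ is the Leray solution of \eqref{NS}. The convergence of $\vue$ is strong if
\begin{equation}\label{wp}
E_\ep\to\frac12\intO{\rb|\mathbb P\vu_0|^2}.
\end{equation}
Under {\rm(H5)}, condition \eqref{speed} holds automatically whenever $\delta=O(|\log\ep|^{-c})$ for some $c>\frac12$. In particular, it holds for $\delta=\ep^m$ with any $m>0$.
\end{Theorem}
\end{mdframed}

Theorem 1.1 of \cite{FRZ1} is a special case, with $\delta=\ep^m$ and $\kappa=\frac12$. For a free body and the data considered there, no relation between $\delta$ and $\ep$ is needed at all.

\begin{mdframed}[style=MyFrame]
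\begin{Theorem}[Mach number vanishing at any rate]\label{T2}
Let $\gamma>1$ and $\delta\to0$, and assume {\rm(H1)--(H6)}, \eqref{data}, and \eqref{wp}. Let $\Omega$ be of class $C^3$, and let $\vu_0\in W^{2,\infty}(\Omega;R^2)$, $\Div\vu_0=0$, $\vu_0|_{\partial\Omega}=0$. Then \eqref{conv} holds, and the convergence of $\vue$ is strong.
\end{Theorem}
\end{mdframed}

Finally, the fluid need not be nearly incompressible.

\begin{mdframed}[style=MyFrame]
\begin{Theorem}[Fixed Mach number]\label{T3}
Let $\delta=1$ and assume {\rm(H1)--(H5)}. Let $\vr_{0,\ep}\to\vr_0$ in $L^1(\Omega)$ and $\vc m_{0,\ep}\to\vc m_0$ weakly in $L^1(\Omega;R^2)$. Suppose that one of the following holds:
\begin{itemize}
\item[{\rm(a)}] $\gamma>2$;
\item[{\rm(b)}] $\gamma=2$ and $\|\vh'\|_{L^\infty(0,T)}=O(|\log\ep|)$;
\item[{\rm(c)}] $\gamma\geq2$ and the body satisfies {\rm(H6)};
\item[{\rm(d)}] $\gamma>1$, the body satisfies {\rm(H6)}, and $M_\ep|\log\ep|^2\to0$.
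\end{itemize}
Then, along a subsequence,
\begin{align*}
\vre&\to\vr\ \mbox{in}\ C_{\rm weak}([0,T];L^\gamma(\Omega))\ \mbox{and in}\ L^1((0,T)\times\Omega),\\
\vue&\to\vu\ \mbox{weakly in}\ L^2(0,T;W^{1,2}_0(\Omega;R^2)),
\end{align*}
where $(\vr,\vu)$ is a renormalized weak solution of \eqref{i1}--\eqref{i3} in the whole of $\Omega$, with the data $(\vr_0,\vc m_0)$. It satisfies \eqref{en} with $\Omega$ in place of $\Omega_{\ep,\tau}$ and $\limsup E_\ep$ in place of $E_\ep$.
\end{Theorem}
\end{mdframed}

Case (d) covers every $\gamma>1$ for bodies of bounded density, and even of density $O(\ep^{-\beta})$ with $\beta<2$. Case (b) is new already for a fixed obstacle; note that $\gamma=2$ is the exponent of the planar monatomic gas and of shallow water.

We do not know whether Theorem \ref{T3} holds for $1<\gamma<2$ when the body is driven, or is heavier than (d) allows. The only estimate missing in that range is \eqref{goal} below.

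The proofs rest on three observations.
\begin{itemize}
\item The dissipation bounds the speed of any connected body, up to a factor $|\log\ep|^{1/2}$. Dissipation was used for this purpose in \cite{FRZ3}, under a lower bound on the area of the body.
\item At low Mach number, the test functions of He and Iftimie \cite{HI} should be cut off at the radius $\ep+\delta^\kappa$ rather than $\ep$. The errors are then small enough for the local method of Lions and Masmoudi \cite{LM} to handle the acoustic waves.
\item At fixed Mach number, radial test functions centred at the moving body give weighted bounds on the pressure. For $\gamma=2$, one of these bounds can be interpolated with the kinetic energy and the dissipation so as to control the convective term. Multipliers of this kind go back to Morawetz; for compressible flows without bodies, compare \cite{FSW,PW}. We combine them with test functions that are constant near the body, as in \cite{FRZ2}, and with a solenoidal corrector, as in \cite{B}.
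\end{itemize}

Section \ref{U} collects the basic estimates. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{L}. In Section \ref{F} we remove the body from the momentum equation at fixed Mach number, and in Section \ref{C} we finish the proof of Theorem \ref{T3}.

\section{Uniform bounds, velocity of the body}\label{U}

The parameter $\ep$ is always small, and $\aleq$ denotes an inequality up to a constant independent of $\ep$ and $t$. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, and $L^s_tL^q_x$ for $L^s(0,T;L^q(\Omega))$. Further,
\[
L=|\log\ep|,\qquad y=x-\vh(t),\qquad A(t)=\|\Grad\vue(t,\cdot)\|_2,
\]
and $y^\perp=(-y_2,y_1)$, $\Grad^\perp=(-\partial_2,\partial_1)$, $\Curl\vc v=\partial_1v_2-\partial_2v_1$. Velocities and test functions are extended by zero outside $\Omega$. Integrals of $\vre$ over sets such as $\{|y|>r\}$ are taken within $\Omega$.

For $\vc v,\bfphi\in W^{1,2}_0(\Omega;R^2)$,
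\begin{equation}\label{visc}
\intO{\mathbb S(\Grad\vc v):\Grad\bfphi}=\intO{\big[\mu\,\Curl\vc v\,\Curl\bfphi+(\mu+\lambda)\Div\vc v\,\Div\bfphi\big]}.
\end{equation}
Hence (H4) yields $\|A\|_{L^2(0,T)}\aleq1$. We use the Sobolev inequality in Trudinger's form,
\begin{equation}\label{sob}
\|v\|_q\leq C(\Omega)\sqrt q\,\|\Grad v\|_2,\qquad v\in W^{1,2}_0(\Omega),\ 2\leq q<\infty,
\end{equation}
often with $q=L$, for which $\ep^{-2/q}=e^2$.

Outside the ball, $\vre\vue\in L^\infty_tL_x^{2\gamma/(\gamma+1)}$, $\vre|\vue|^2\in L^1_tL^s_x$ for some $s>1$, and $p(\vre)\in L^\infty_tL^1_x$. By mollification, (H3) and (H6) therefore extend to fields $\bfphi$ that are compactly supported in $[0,T)\times\Omega$, equal $0$ or $\bxi(t)$, respectively, for $|y|\leq\frac32\ep$, and satisfy
\[
\Div\bfphi\in L^\infty,\qquad\Grad\bfphi\in L^\infty_tL^q_x,\qquad\partial_t\bfphi\in L^2_tL^q_x\quad\mbox{for all}\ q<\infty.
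\]
The same remark applies to (H2).

\subsection{Velocity of the body}

\begin{Lemma}\label{Lh}
Under {\rm(H5)}, $|\vh'(t)|\aleq L^{1/2}A(t)$ for a.a.\ $t$. In particular, $\|\vh'\|_{L^2(0,T)}\aleq L^{1/2}$.
\end{Lemma}

\begin{proof}
Let $x_0$ be an endpoint of a diameter of $\mathcal S_\ep(t)$. By connectedness, every circle $\Gamma_r=\{|x-x_0|=r\}$ with $0<r<\ep$ meets the interior of the body.

In each of the intervals $(\frac\ep8,\frac\ep4)$ and $(\frac\ep2,\ep)$, Fubini's theorem provides a radius $r$ such that $\vue$ is absolutely continuous on $\Gamma_r$, coincides with the rigid velocity on the part of $\Gamma_r$ inside the body, and satisfies
\[
\max_{\Gamma_r}|\vue|\aleq\int_{\Gamma_r}\Big(\frac{|\vue|}\ep+|\Grad\vue|\Big){\rm d}s\aleq\int_{|x-x_0|<\ep}\Big(\frac{|\vue|}{\ep^2}+\frac{|\Grad\vue|}\ep\Big)\dx\aleq\ep^{-2/L}\|\vue\|_L+A\aleq L^{1/2}A.
\]
Thus the rigid velocity is $O(L^{1/2}A)$ at two points of the body at distance at least $\ep/4$ from each other. Subtracting the two values gives $\ep|\omega_\ep|\aleq L^{1/2}A$, and the bound on $\vh'$ follows.
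\end{proof}

The lemma implies the last assertion of Theorem \ref{T1}: take $\kappa\in(\frac1{2c},1)$.

\subsection{A bound on the momentum functional}

Assume (H5). Then $\vre$ is bounded in $L^\infty_tL^\gamma_x$ and $\vre|\vue|^2$ is bounded in $L^\infty_tL^1_x$, on the whole of $\Omega$. Set
\[
\alpha=\frac{\gamma-1}{2\gamma},\qquad q_*=\frac1\alpha>2.
\]
H\"older's inequality and \eqref{sob} give
\begin{equation}\label{hol}
\intO{(\vre|\vue|+|\vc m_{0,\ep}|)|w|}\aleq\|w\|_{q_*},\qquad\intO{(\vre|\vue|^2+|\Grad\vue|)|w|}\aleq(1+A^2)\|w\|_{q_*}.
\end{equation}
Consequently,
\begin{equation}\label{N}
|\mathcal N_\ep[\bfphi]|\aleq\|\bfphi(0,\cdot)\|_{q_*}+\|\partial_t\bfphi\|_{L^1_tL^{q_*}_x}+\|\Grad\bfphi\|_{L^\infty_tL^{q_*}_x}.
\end{equation}
If $w$ is supported in a ball of radius $R\leq1$, then
\begin{equation}\label{small}
\|w\|_{q_*}\aleq R^\alpha\|w\|_q\quad\mbox{for}\ 2q_*\leq q\leq\infty.
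\end{equation}

\subsection{Cut--off functions}

Fix a smooth nondecreasing function $\Theta$ with $\Theta=0$ on $(-\infty,0]$ and $\Theta=1$ on $[1,\infty)$. Given $r>0$ and $\ell\geq1$, let $R=re^\ell$ and
\[
\chi(y)=1-\Theta\Big(\frac{|y|}\ep-2\Big),\qquad\eta(y)=\Theta\Big(\frac1\ell\log\frac{|y|}r\Big).
\]
Thus $\chi=1$ for $|y|\leq2\ep$ and $\chi=0$ for $|y|\geq3\ep$. Similarly, $\eta=0$ for $|y|\leq r$ and $\eta=1$ for $|y|\geq R$. Moreover,
\begin{equation}\label{cut}
|\nabla\eta|+|y||\nabla^2\eta|\aleq\Lambda(y):=\frac{\one_{r<|y|<R}}{\ell|y|},\qquad\|\Lambda\|_{L^2(R^2)}\aleq\ell^{-1/2}.
\end{equation}

\section{Identifying the limit, low Mach number}\label{L}

Until Section \ref{any}, we work under the hypotheses of Theorem \ref{T1}. We take $r=2\ep+\delta^\kappa$. By \eqref{speed}, we can let $\ell\to\infty$ so slowly that
\begin{equation}\label{R}
R\big(1+\|\vh'\|_{L^2(0,T)}\big)\to0.
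\end{equation}
Note that $\delta/r\leq r^{1/\kappa-1}\to0$. We pass to a subsequence along which $\vue\to\vu$ weakly in $L^2(0,T;W^{1,2}_0)$. Since the limit will turn out to be unique, the whole family converges.

\subsection{Estimates of the density}

The function $H$ is comparable to $|\vr-\rb|^2$ for $\vr\leq2\rb$, and to $\vr^\gamma$ for $\vr\geq2\rb$. This gives the first assertion in \eqref{conv}. It also shows that, on $\Omega_{\ep,t}$, the difference $\vre-\rb$ is a sum of two functions $\sigma$, each satisfying
\begin{equation}\label{sig}
\|\sigma\|_{L^\beta(\Omega_{\ep,t})}\aleq\delta^{2/\beta}\quad\mbox{with}\ \beta=2\ \mbox{or}\ \beta=\min\{\gamma,2\}.
\end{equation}

\begin{Lemma}\label{Ld}
For $j=0,1,2$ and a.a.\ $t$,
\begin{gather*}
\int_{|y|>r}|\vre-\rb||\vue|^j\dx\aleq\delta A^j,\qquad\int_{|y|>r}\frac{|\vre-\rb||\vue|^j}{|y|}\dx\aleq rA^j,\\
\intO{\vre|\vue|^j\Lambda}\aleq(r+\ell^{-1/2})A^j.
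\end{gather*}
\end{Lemma}

\begin{proof}
The first bound follows from \eqref{sig} and \eqref{sob}. For the second, take $q$ large and define $s\in(2,\infty)$ by $\frac1\beta+\frac1q+\frac1s=1$. Then
\[
\int_{|y|>r}\frac{|\sigma||\vue|^j}{|y|}\dx\aleq\delta^{2/\beta}A^jr^{2/s-1}=r\Big(\frac\delta r\Big)^{2/\beta}r^{-2/q}A^j\leq r\cdot r^{1/\kappa-1-2/q}A^j.
\]
It suffices to choose $\frac2q\leq\frac1\kappa-1$. The third bound follows from the second and \eqref{cut}.
\end{proof}

We introduce
\[
\vV_\ep=\eta\vre\vue,\qquad Z_\ep=\eta\,\frac{\vre-\rb}\delta.
\]
Both are bounded in $L^\infty_tL^1_x$. By Lemma \ref{Ld},
\begin{equation}\label{V}
\|\vV_\ep-\rb\vue\|_1\aleq(\delta+R)A.
\end{equation}
For every $\bfphi\in C^\infty_c(\Omega;R^2)$,
\begin{equation}\label{dual}
\frac12\int_{\Omega_{\ep,\tau}}\vre|\vue|^2\dx\geq\intO{\vV_\ep\cdot\bfphi}-\frac12\intO{\eta\vre|\bfphi|^2}.
\end{equation}
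Integrating this over arbitrary time intervals and letting $\ep\to0$, we find $\vu\in L^\infty_tL^2_x$.

\subsection{Solenoidal test functions}

Let $\bfphi\in C^\infty_c(\Omega;R^2)$ be solenoidal, and write $\bfphi=\Grad^\perp\psi$ with $\psi\in C^\infty(R^2)$. Following \cite{HI}, we put
\[
g=(1-\eta(y))\big(\psi(x)-\psi(\vh(t))\big),\qquad\vw=\Grad^\perp g,\qquad\bfphi_\ep=\bfphi-\vw.
\]
The field $\bfphi_\ep$ is solenoidal and vanishes for $|y|\leq r$. If the ball $\{|y|<R\}$ misses ${\rm supp}\,\bfphi$, then $\psi$ is constant on it and $g=0$. Hence $\bfphi_\ep$ is compactly supported in $\Omega$, wherever the body is. From \eqref{cut},
\[
|\vw|\aleq\one_{|y|<R},\quad|\Grad\vw|\aleq\one_{|y|<R}+\Lambda,\quad|\partial_tg|\aleq|\vh'|\one_{|y|<R},\quad|\partial_t\vw|\aleq|\vh'|\Lambda.
\]

We use $\vartheta(t)\bfphi_\ep$ in (H3), with $\vartheta\in C^1_c[0,T)$. The pressure drops out. By Lemma \ref{Ld}, the terms containing derivatives of $\vw$ satisfy
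\begin{align*}
\Big|\intO{\vre\vue\cdot\partial_t\vw}\Big|&\leq\rb\Big|\intO{\Curl\vue\,\partial_tg}\Big|+\intO{|\vre-\rb||\vue||\partial_t\vw|}\aleq R|\vh'|A,\\
\int_{|y|>r}\vre|\vue|^2|\Grad\vw|\dx+\intO{|\Grad\vue||\Grad\vw|}&\aleq(R+\ell^{-1/2})(A^2+A).
\end{align*}
By \eqref{R}, they tend to zero in $L^1(0,T)$. Moreover, the integrals of $\vre|\vue|$ and $|\vc m_{0,\ep}|$ over $\{\ep<|y|<R\}$ are $O((\delta+R^2)^{1/2})$, by (H4) and the Cauchy--Schwarz inequality. We conclude that
\begin{align}
\intO{\vV_\ep(\tau,\cdot)\cdot\bfphi}&=\intO{\rb\vu_0\cdot\bfphi}\nonumber\\
&\quad+\int_0^\tau\Big[\int_{|y|>r}\vre\vue\otimes\vue:\Grad\bfphi\dx-\mu\intO{\Grad\vue:\Grad\bfphi}\Big]\dt+o(1),\label{sol}
\end{align}
uniformly for a.a.\ $\tau$. The bracket is bounded in $L^2(0,T)$. The Arzel\`a--Ascoli theorem and \eqref{V} then give
\begin{equation}\label{unif}
\esssup_{\tau\in(0,T)}\Big|\intO{(\vV_\ep-\rb\vu)(\tau,\cdot)\cdot\bfphi}\Big|\to0\quad\mbox{for every solenoidal}\ \bfphi\in C_c^\infty(\Omega;R^2).
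\end{equation}

\subsection{Acoustic waves}

Multiplying the test functions in (H2) and (H3) by $\eta$, we obtain, in $\mathcal D'((0,T)\times\Omega)$,
\begin{equation}\label{ac}
\delta\partial_tZ_\ep+\Div\vV_\ep=f_\ep,\qquad\delta\partial_t\vV_\ep+p'(\rb)\Grad Z_\ep=\vc F_\ep+\Div\mathbb G_\ep,
\end{equation}
where
\begin{align*}
f_\ep&=(\vre-\rb)\partial_t\eta+\vre\vue\cdot\Grad\eta,\\
\vc F_\ep&=\delta\Big(\vre\vue(\partial_t\eta+\vue\cdot\Grad\eta)-\mathbb S(\Grad\vue)\Grad\eta\Big)+\frac{p(\vre)-p(\rb)}\delta\Grad\eta,\\
\mathbb G_\ep&=\delta\eta\big(\mathbb S(\Grad\vue)-\vre\vue\otimes\vue\big)-(\gamma-1)\eta\frac{H(\vre)}\delta\mathbb I.
\end{align*}
All three tend to zero in $L^1((0,T)\times\Omega)$. Except for the pressure term in $\vc F_\ep$, this follows from (H4), Lemma \ref{Ld}, \eqref{R}, and $|\partial_t\eta|\aleq|\vh'|\Lambda$.

For the pressure term, recall that $p(\vre)-p(\rb)=p'(\rb)(\vre-\rb)+(\gamma-1)H(\vre)$. With $\sigma$ as in \eqref{sig},
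\[
\frac1\delta\intO{H(\vre)\Lambda}\aleq\frac\delta r,\qquad\frac1\delta\intO{|\sigma|\Lambda}\aleq\delta^{2/\beta-1}\|\Lambda\|_{\beta'}\aleq\begin{cases}\ell^{-1/2}&\mbox{if}\ \beta=2,\\(\delta/r)^{2/\beta-1}&\mbox{if}\ \beta<2,\end{cases}
\]
and these bounds tend to zero.

\subsection{Proof of Theorem \ref{T1}}\label{pT1}

\Step{Step 1: Equation of continuity.} The first equation in \eqref{ac} and \eqref{V} yield $\Div\vu=0$.

\Step{Step 2: Convective term.} We claim that
\begin{equation}\label{cv}
\intQ{\vartheta\,\vue\otimes\vue:\Grad\bfphi}\to\intQ{\vartheta\,\vu\otimes\vu:\Grad\bfphi}
\end{equation}
for $\vartheta\in C^\infty_c(0,T)$ and solenoidal $\bfphi\in C_c^\infty(\Omega;R^2)$. The argument is that of \cite{LM}.

Let a superscript $n$ denote mollification in $x$ at scale $1/n$, with $n$ large and fixed. On $(0,T)\times{\rm supp}\,\bfphi$, the functions $\vV^n_\ep$, $Z^n_\ep$ and their spatial derivatives are bounded uniformly in $\ep$. The mollified right--hand sides of \eqref{ac} tend to zero in $L^1(0,T;C({\rm supp}\,\bfphi))$. For a smooth planar field,
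\[
\Div(\vV\otimes\vV)=\vV\Div\vV+\tfrac12\Grad|\vV|^2+(\Curl\vV)\vV^\perp.
\]
Hence, by \eqref{ac},
\[
\Div(\vV^n_\ep\otimes\vV^n_\ep)=(\Curl\vV^n_\ep)(\vV^n_\ep)^\perp+\frac12\Grad\Big(|\vV^n_\ep|^2-p'(\rb)|Z^n_\ep|^2\Big)-\delta\partial_t(Z^n_\ep\vV^n_\ep)+o(1)
\]
in $L^1((0,T)\times{\rm supp}\,\bfphi)$. After testing with $\vartheta\bfphi$, only the first term on the right survives in the limit.

For fixed $x$, the value $\Curl\vV^n_\ep(t,x)$ is the integral of $\vV_\ep(t,\cdot)$ against a solenoidal test function. By \eqref{unif} and dominated convergence, $\Curl\vV^n_\ep\to\rb\,\Curl\vu^n$ strongly in $L^2((0,T)\times{\rm supp}\,\bfphi)$. Since $\vV^n_\ep\to\rb\vu^n$ weakly and $\Div\vu^n=0$, we get
\[
\intQ{\vartheta\,\vV^n_\ep\otimes\vV^n_\ep:\Grad\bfphi}\to\rb^2\intQ{\vartheta\,\vu^n\otimes\vu^n:\Grad\bfphi}.
\]
By \eqref{V}, we may replace $\vV^n_\ep$ by $\rb\vue^n$. As $\|\vue^n-\vue\|_2\aleq A/n$, letting $n\to\infty$ proves \eqref{cv}.

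\Step{Step 3: Limit equation.} By Lemma \ref{Ld}, the convective integral in \eqref{sol} differs from $\intO{\rb\vue\otimes\vue:\Grad\bfphi}$ by $O(rA^2)$. Thus \eqref{sol}, \eqref{unif}, and \eqref{cv} show that $\vu$ is a weak solution of \eqref{NS}. It is therefore the Leray solution.

\Step{Step 4: Strong convergence.} Assume \eqref{wp} and fix a solenoidal test function $\bfphi$. Choose times $\tau_\ep\to T$, outside the exceptional sets in \eqref{en} and \eqref{unif}, with $\int_{\tau_\ep}^TA^2\dt\to0$. Using \eqref{en}, \eqref{dual}, and \eqref{unif} at $\tau_\ep$, we obtain
\[
\limsup_{\ep\to0}\mu\int_0^TA^2\dt\leq\frac\rb2\|\mathbb P\vu_0\|_2^2-\rb\intO{\vu(T,\cdot)\cdot\bfphi}+\frac\rb2\|\bfphi\|_2^2.
\]
Let $\bfphi\to\vu(T,\cdot)$ in $L^2$. By the energy equality, the right--hand side tends to $\mu\int_0^T\|\Grad\vu\|_2^2\dt$. Hence $\Grad\vue$ converges strongly, and Theorem \ref{T1} is proved. \qed

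\subsection{Proof of Theorem \ref{T2}}\label{any}

It suffices to consider subsequences along which either $M_\ep$ is bounded away from zero or $M_\ep\to0$. In the first case $\vh'$ is bounded, by (H6), and Theorem \ref{T1} applies.

Suppose $M_\ep\to0$, and let $\vue\to\vu$ weakly. By (H5), $\vre\to\rb$ in $L^\infty_tL^\gamma_x$. It follows that $\Div\vu=0$ and that $\sqrt{\vre}\vue\to\sqrt{\rb}\vu$ weakly-(*) in $L^\infty_tL^2_x$.

For a solenoidal test function $\bfphi=\Grad^\perp\psi$, we now take
\[
\vw=\Grad^\perp\Big[\chi(y)\big(\psi(x)-\psi(\vh)-\Grad\psi(\vh)\cdot y\big)\Big].
\]
Then $\bfphi-\vw$ is solenoidal, compactly supported in $\Omega$, and equal to $\bfphi(\vh(t))$ for $|y|\leq2\ep$. The field $\vw$ is supported in $\{|y|\leq3\ep\}$, and $|\vw|+|\Grad\vw|\aleq1$, $|\partial_t\vw|\aleq|\vh'|$.

Use $\vartheta(t)(\bfphi-\vw)$ in (H6). By \eqref{hol}, \eqref{small}, and Lemma \ref{Lh}, the terms containing $\vw$ are $O(\ep^\alpha L^{1/2})$. The momentum of the body is $O(M_\ep^{1/2})$. Therefore, uniformly for a.a.\ $\tau$,
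\begin{align*}
\intO{\vre\vue(\tau,\cdot)\cdot\bfphi}&=\intO{\rb\vu_0\cdot\bfphi}+\int_0^\tau\!\!\intO{(\vre\vue\otimes\vue-\mu\Grad\vue):\Grad\bfphi}\dt\\
&\quad+\int_0^\tau M_\ep\,\vh'\otimes\vh':\Grad\bfphi(\vh)\dt+o(1).
\end{align*}
As before, this gives \eqref{unif}, with $\vre\vue$ in place of $\vV_\ep$.

Consider the matrix--valued measure on $\Omega$ obtained by adding to $\vre\vue\otimes\vue\dx$ the point mass $M_\ep\vh'\otimes\vh'$ at $\vh(t)$. It is bounded uniformly in $t$ and $\ep$. Write its weak-(*) limit, along a subsequence, as $\rb\vu\otimes\vu\dx+\mathfrak R(t)$. By convexity, $\mathfrak R$ is positive semidefinite. The limit $\vu$ satisfies the weak form of \eqref{NS} with the extra term $\Div\mathfrak R$ on the left, and for a.a.\ $\tau$,
\begin{equation}\label{def}
\frac\rb2\|\vu(\tau,\cdot)\|_2^2+\frac12{\rm tr}\,\mathfrak R(\tau)(\Omega)+\mu\int_0^\tau\|\Grad\vu\|_2^2\dt\leq\frac\rb2\|\vu_0\|_2^2.
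\end{equation}

We conclude, as in \cite{FRZ1}, by the weak--strong uniqueness argument of Abbatiello and Feireisl \cite{AF}. For the present data, the Leray solution $\vc U$ belongs to $L^q(0,T;W^{2,q})\cap W^{1,q}(0,T;L^q)$ for all $q<\infty$, see \cite{G}. In particular, $\Grad\vc U$ is continuous on $[0,T]\times\overline\Omega$.

The stream function of $\vc U$ equals a constant $c_j(t)$ on each component of $\partial\Omega$, and differs from it by $O({\rm dist}^2[x,\partial\Omega])$ nearby. Cut this difference off in a boundary layer of width $1/n$. We obtain compactly supported solenoidal fields $\vc U_n$ which have uniformly bounded gradients and equal $\vc U$ outside the layer. By Hardy's inequality, $\partial_t\vc U_n\to\partial_t\vc U$ in $L^2_tL^2_x$. Hence $\vc U$ is an admissible test function in the equation for $\vu$.

Combining the resulting identity with \eqref{def} and the equation for $\vc U$, we find that $\mathcal E=\frac\rb2\|\vu-\vc U\|_2^2+\frac12{\rm tr}\,\mathfrak R(\Omega)$ satisfies
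\[
\mathcal E(\tau)\leq-\int_0^\tau\!\!\int_\Omega\Grad\vc U:\Big(\rb(\vu-\vc U)\otimes(\vu-\vc U)\dx+{\rm d}\mathfrak R\Big)\dt\aleq\int_0^\tau\mathcal E\dt.
\]
By Gronwall's lemma, $\vu=\vc U$. Step 4 of Section \ref{pT1}, with $\eta$ replaced by $1$ and \eqref{en} taken in the form (H5), gives the strong convergence. \qed

\section{Identifying the limit, fixed Mach number}\label{F}

From now on, the hypotheses of Theorem \ref{T3} are in force. Case (c) reduces to the other three. Indeed, if $\gamma>2$ we are in case (a). If $\gamma=2$, every subsequence has a further subsequence along which either $M_\ep L^2\to0$, which is (d), or $M_\ep L^2$ is bounded away from zero. In the latter case $|\vh'|\aleq M_\ep^{-1/2}\aleq L$, which is (b).

We call a family $(\bfphi_\ep)$ \emph{admissible} if its members are supported in a fixed compact subset of $[0,T)\times\Omega$ and
\begin{equation}\label{adm}
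\|\bfphi_\ep\|_{L^\infty}+\|\Div\bfphi_\ep\|_{L^\infty}\leq C,\quad\|\Grad\bfphi_\ep\|_{L^\infty_tL^q_x}\leq Cq,\quad\|\partial_t\bfphi_\ep\|_{L^2_tL^q_x}\leq Cq^{3/2}
\end{equation}
for all $2\leq q<\infty$, with $C$ independent of $q$ and $\ep$. These fields are not required to have any special form near the body. Set
\[
\pi_\ep=(1-\chi(y))p(\vre).
\]

\begin{Proposition}\label{P}
For every admissible family,
\[
\mathcal N_\ep[\bfphi_\ep]+\intQ{\pi_\ep\Div\bfphi_\ep}\to0.
\]
The convergence is uniform over families with a given compact set and a given constant $C$.
\end{Proposition}

The proof occupies this section. We fix $\zeta\in C_c^\infty([0,T)\times\Omega)$, $0\leq\zeta\leq1$, equal to $1$ on a neighbourhood of the compact set in question.

\subsection{Weighted estimates near the body}

We test (H3) with $\zeta\bPhi$, where $\bPhi=f(|y|)\vc e$ and $\vc e=y/|y|$. Here $f$ is Lipschitz, nondecreasing, and zero on $[0,\frac32\ep]$. Then
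\begin{equation}\label{Phi}
\Grad\bPhi=f'\,\vc e\otimes\vc e+\frac f{|y|}(\mathbb I-\vc e\otimes\vc e)\geq0,\qquad\partial_t\bPhi=-(\vh'\cdot\Grad)\bPhi.
\end{equation}

\begin{Lemma}\label{Lp}
For every $\gamma>1$,
\[
\int_0^T\!\!\int_{2\ep<|y|<3\ep}\zeta p(\vre)\dx\dt\aleq\ep^\alpha L^{1/2}.
\]
\end{Lemma}

\begin{proof}
Take $f(s)=\big(s^{1-\alpha}-(\frac32\ep)^{1-\alpha}\big)_+$. Then $\bPhi$ is bounded on $\Omega$, and $|\Grad\bPhi|\aleq|y|^{-\alpha}$ is bounded in $L^{q_*}(\Omega)$, because $\alpha q_*=1$. By \eqref{N} and Lemma \ref{Lh}, $|\mathcal N_\ep[\zeta\bPhi]|\aleq L^{1/2}$. The integral of $p(\vre)\bPhi\cdot\Grad\zeta$ is bounded. Hence
\[
\intQ{\zeta p(\vre)\Div\bPhi}\aleq L^{1/2}.
\]
It remains to observe that $\Div\bPhi\geq0$ everywhere and $\Div\bPhi\geq(1-\alpha)|y|^{-\alpha}$ for $|y|>\frac32\ep$.
\end{proof}

The next lemma is the key to the critical exponent.

\begin{Lemma}\label{Lc}
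In case {\rm(b)},
\[
\int_0^T\!\!\int_{|y|>2\ep}\zeta\,\frac{\vre|\vue|(|\vue|+|\vh'|)}{|y|}\dx\dt\aleq L^{11/12}.
\]
\end{Lemma}

\begin{proof}
Define
\[
X(t)=\int_{|y|>\frac32\ep}\frac{\zeta\vre^2}{|y|}\dx,\qquad Y(t)=\int_{|y|>2\ep}\frac{\zeta\vre|\vue|^2}{|y|}\dx,\qquad J=\int_0^T|\vh'|\int_{|y|>\frac32\ep}\frac{\zeta\vre|\vue|}{|y|}\dx\dt.
\]

\Step{Step 1: The pressure.} Take $f(s)=\big(1-\frac{3\ep}{2s}\big)_+$. Then $|\bPhi|\leq1$, and for $|y|>\frac32\ep$ we have $\Div\bPhi=1/|y|$ and $|\Grad\bPhi|\aleq1/|y|$. In particular, $\|\Grad\bPhi\|_2\aleq L^{1/2}$.

Consider the identity $\mathcal M_\ep[\zeta\bPhi]=0$. The initial term and the terms with derivatives of $\zeta$ are bounded, by the energy estimates. The viscous term is $O(L^{1/2})$, and the term with $\partial_t\bPhi$ is $O(J)$. By \eqref{Phi}, the term $\zeta\vre\vue\otimes\vue:\Grad\bPhi$ has the same sign as the pressure term and can be discarded. Thus
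\begin{equation}\label{X}
\int_0^TX\dt\aleq L^{1/2}+J.
\end{equation}

\Step{Step 2: The motion of the body.} Split the integral $J$ at $|y|=L^{-4}$. With $\frac1s=\frac12-\frac1{32}$, the outer part is at most
\[
\int_0^T|\vh'|\,\|\vre\|_2\|\vue\|_{32}\big\||y|^{-1}\big\|_{L^s(|y|>L^{-4})}\dt\aleq L^{1/4}\int_0^T|\vh'|A\dt\aleq L^{3/4},
\]
by Lemma \ref{Lh}. In the inner part we use $|\vh'|\aleq L$ and
\[
\int_{|y|<L^{-4}}\frac{|\vue|^2}{|y|}\dx\leq\|\vue\|_8^2\big\||y|^{-1}\big\|_{L^{4/3}(|y|<L^{-4})}\aleq L^{-2}A^2.
\]
By the Cauchy--Schwarz inequality, the inner part is $O(\int_0^TX^{1/2}A\dt)$. Hence $J\aleq L^{3/4}+(\int_0^TX\dt)^{1/2}$. Since $\int_0^TX\dt$ is finite for each $\ep$, \eqref{X} gives
\begin{equation}\label{XJ}
\int_0^TX\dt+J\aleq L^{3/4}.
\end{equation}

\Step{Step 3: The convective term.} Fix $t$ and $d>0$. The kinetic energy bounds the part of $Y(t)$ over $\{|y|>d\}$ by $O(1/d)$. The remaining part is present only if $d>2\ep$. In that case \eqref{sob} gives
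\[
\int_{|y|<d}\frac{|\vue|^4}{|y|}\dx\leq\|\vue\|_{4L}^4\big\||y|^{-1}\big\|_{L^{L/(L-1)}(|y|<d)}\aleq L^2A^4d^{1-2/L}\aleq L^2A^4d.
\]
By the Cauchy--Schwarz inequality,
\[
Y\aleq\frac1d+X^{1/2}LA^2d^{1/2}\quad\mbox{for all}\ d>0.
\]
Optimizing in $d$, separately for each $t$, we obtain $Y\aleq X^{1/3}(LA^2)^{2/3}$. H\"older's inequality in time and \eqref{XJ} now yield
\[
\int_0^TY\dt\aleq L^{1/4}L^{2/3}=L^{11/12}.
\]
Together with the bound on $J$, this proves the lemma.
\end{proof}

\subsection{Proof of Proposition \ref{P}}

\Step{Step 1: Making the test function constant near the body.} Let $\bxi(t)$ be the average of $\bfphi_\ep(t,\cdot)$ over $B_{\ep,t}$. Then $\bxi'$ is the average of $\partial_t\bfphi_\ep+(\vh'\cdot\Grad)\bfphi_\ep$. Using \eqref{adm} with $q=L$, Lemma \ref{Lh}, and Morrey's inequality, we get
\begin{equation}\label{xi}
|\bxi|\aleq1,\qquad\|\bxi'\|_{L^2(0,T)}\aleq L^{3/2},\qquad|\bfphi_\ep-\bxi|\aleq\ep L\ \mbox{for}\ |y|\leq3\ep.
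\end{equation}
Let $\vc v=\chi(y)(\bfphi_\ep-\bxi)$. This field is supported in $\{|y|\leq3\ep\}\cap\{\zeta=1\}$ and satisfies
\[
|\vc v|\aleq1,\qquad\|\Grad\vc v\|_{L^\infty_tL^L_x}\aleq L,\qquad\|\partial_t\vc v\|_{L^2_tL^L_x}\aleq L^{3/2}.
\]
By \eqref{N} and \eqref{small}, $|\mathcal N_\ep[\vc v]|\aleq\ep^\alpha L^{3/2}$. Furthermore,
\[
\big|\Div(\bfphi_\ep-\vc v)-(1-\chi)\Div\bfphi_\ep\big|=|\Grad\chi\cdot(\bfphi_\ep-\bxi)|\aleq L\,\zeta\,\one_{2\ep<|y|<3\ep}.
\]
Lemma \ref{Lp} therefore gives
\[
\mathcal N_\ep[\bfphi_\ep]+\intQ{\pi_\ep\Div\bfphi_\ep}=\mathcal M_\ep[\bfphi_\ep-\vc v]+O(\ep^\alpha L^{3/2}).
\]
The field $\bfphi_\ep-\vc v$ equals $\bxi(t)$ for $|y|\leq2\ep$. It remains to show that $\mathcal M_\ep[\bfphi_\ep-\vc v]\to0$.

\Step{Step 2: Case (d).} By (H6), Lemma \ref{Lh}, and \eqref{xi},
\[
|\mathcal M_\ep[\bfphi_\ep-\vc v]|\aleq M_\ep L^2+M_\ep^{1/2}\to0.
\]

\Step{Step 3: Cases (a) and (b).} Take $\eta$ with $r=2\ep$ and $R=\ep^{1/2}$, so that $\ell$ is comparable to $L$. Set
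\[
\vw=\Grad^\perp\big[(1-\eta(y))\,\bxi(t)\cdot y^\perp\big].
\]
This field is solenoidal, supported in $\{\zeta=1\}$, and equal to $\bxi(t)$ for $|y|\leq2\ep$. By (H3),
\[
\mathcal M_\ep[\bfphi_\ep-\vc v]=\mathcal M_\ep[\vw]=\mathcal N_\ep[\vw].
\]
From \eqref{cut},
\[
|\vw|\aleq\one_{|y|<R},\qquad|\Grad\vw|\aleq\zeta\Lambda,\qquad|\partial_t\vw|\aleq|\bxi'|\one_{|y|<R}+|\vh'|\zeta\Lambda.
\]
Using \eqref{hol} and \eqref{small} for the terms without $\Lambda$, and \eqref{cut} for the viscous term, we obtain
\[
|\mathcal N_\ep[\vw]|\aleq R^\alpha L^{3/2}+L^{-1/2}+\frac IL,\qquad I=\int_0^T\!\!\int_{2\ep<|y|<R}\zeta\,\frac{\vre|\vue|(|\vue|+|\vh'|)}{|y|}\dx\dt.
\]
The proof is complete once we know that
\begin{equation}\label{goal}
I=o(L).
\end{equation}
In case (b), this follows from Lemma \ref{Lc}. In case (a), choose $s<2$ with $\frac1\gamma+\frac1s<1$. Then
\[
I\aleq\big\||y|^{-1}\big\|_{L^s(|y|<R)}\int_0^T(A^2+|\vh'|A)\dt\aleq R^{2/s-1}L^{1/2}\to0.\eqno\qed
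\]

\section{Proof of Theorem \ref{T3}}\label{C}

With Proposition \ref{P} in hand, we can follow the compactness method of Lions \cite{Li} and Feireisl, Novotn\'y, and Petzeltov\'a \cite{FNP}. Only bounded functions of the density will enter the test functions. Densities are extended by zero outside $\Omega$, and we pass to subsequences without relabelling.

We denote by $\Del^{-1}$ the Newtonian potential in $R^2$, and write
\[
\mathcal R[z]=\Grad^2\Del^{-1}z,\qquad\mathcal Q[\vc m]=\Grad\Del^{-1}\Div\vc m.
\]
Both operators have norm $O(q)$ on $L^q(R^2)$ for $q\geq2$, and $\mathcal Q$ is self--adjoint. We shall use the following consequence of the Div--Curl lemma, see \cite[Lemma 3.4]{FNP}. If $z_n\to0$ weakly in $L^q(R^2)$, $\vc m_n\to\vc m$ weakly in $L^s(R^2;R^2)$, $1<q,s<\infty$, and $\frac1q+\frac1s=\frac1{s_1}<1$, then
\begin{equation}\label{com}
\mathcal R[z_n]\vc m_n-z_n\mathcal Q[\vc m_n]\to0\quad\mbox{weakly in}\ L^{s_1}(R^2;R^2).
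\end{equation}
We also recall that $L^s(\Omega)$ is compactly embedded in $W^{-1,2}(\Omega)$ for every $s>1$.

\Step{Step 1: Weak limits and the convective term.} By (H2) and the energy bounds, $\vue\to\vu$ weakly in $L^2(0,T;W^{1,2}_0)$ and $\vre\to\vr$ in $C_{\rm weak}([0,T];L^\gamma)$. Hence $\vre\vue\to\vr\vu$ weakly, and $(\vr,\vu)$ solves \eqref{i1} with the datum $\vr_0$.

Let $\nu_{t,x}$ be the Young measure of $(\vre)$, and write $\av b=\int b(z)\,{\rm d}\nu_{t,x}(z)$. If $b'$ is compactly supported, then $b(\vre)\to\av b$ in $C_{\rm weak}([0,T];L^q)$ for all $q<\infty$. Moreover, $b(\vre)\vue\to\av b\vu$ weakly and $\av b(0,\cdot)=b(\vr_0)$.

Fix $\bfphi\in C_c^\infty(\Omega;R^2)$ and $T'<T$. Apply Proposition \ref{P} to $\vartheta(t)\bfphi$, uniformly for $\vartheta$ in the unit ball of $W^{1,2}_0(0,T')$. It shows that the time derivative of $\intO{\vre\vue\cdot\bfphi}$ is the sum of a function bounded in $L^2(0,T')$ and a term tending to zero in $W^{-1,2}(0,T')$. These integrals are therefore precompact in $L^2(0,T')$. Using a countable dense set of fields $\bfphi$, we get
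\begin{equation}\label{mom}
\vre\vue(t,\cdot)\to\vr\vu(t,\cdot)\quad\mbox{weakly in}\ L^{2\gamma/(\gamma+1)}(\Omega;R^2)\ \mbox{for a.a.}\ t,
\end{equation}
with a bound uniform in $t$. Thus $\vre\vue\to\vr\vu$ strongly in $L^2(0,T;W^{-1,2})$. Consequently, $\vre\vue\otimes\vue\to\vr\vu\otimes\vu$ against test functions in $C^\infty_c([0,T)\times\Omega)$.

\Step{Step 2: Equi--integrability of the pressure.} Let $z_\ep$ be uniformly bounded functions, vanishing outside $\Omega$, such that
\[
\partial_tz_\ep+\Div\vc Z_\ep=g_\ep,\qquad|\vc Z_\ep|\aleq|\vue|+|\vu|,
\]
where $g_\ep$ vanishes outside $\Omega$ and is bounded in $L^2_tL^2_x$. Then
\[
\partial_t\Grad\Del^{-1}z_\ep=-\mathcal Q[\vc Z_\ep]+\Grad\Del^{-1}g_\ep.
\]
By \eqref{sob} and the bounds on $\mathcal R$ and $\mathcal Q$, the family $\bfphi_\ep=\zeta\Grad\Del^{-1}z_\ep$ is admissible for every $\zeta\in C_c^\infty([0,T)\times\Omega)$.

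We first take $\zeta\geq0$ and $z_\ep=\Theta(2\vre/k-1)$, with $k$ large and fixed. By (H2),
\[
|z_\ep|\leq\one_{\vre>k/2},\qquad|\vc Z_\ep|\leq\one_{\vre>k/2}|\vue|,\qquad|g_\ep|\aleq\one_{\vre>k/2}|\Div\vue|,
\]
and the set $\{\vre(t,\cdot)>k/2\}$ has measure $O(k^{-\gamma})$. The operator $\Grad\Del^{-1}$ maps $L^s(\Omega)$ to $L^{q_*}(\Omega)$ for $\frac1s=\frac12+\alpha$, where $s<2$, and it maps $L^4(\Omega)$ to $L^\infty(\Omega)$.

H\"older's inequality thus shows that the right--hand side of \eqref{N} and $\|\Grad\Del^{-1}z_\ep\|_{L^\infty}$ are $O(k^{-c})$ for some $c>0$, uniformly in $\ep$. Proposition \ref{P} gives
\[
\limsup_{\ep\to0}\intQ{\zeta\,\pi_\ep\one_{\vre\geq k}}\aleq k^{-c}.
\]
Hence $(\pi_\ep)$ is equi--integrable on compact subsets of $[0,T)\times\Omega$. Since $\pi_\ep=p(\vre)$ outside a set of measure $O(\ep^2)$, we conclude that
\begin{equation}\label{pw}
\pi_\ep b(\vre)\to\av{pb}\quad\mbox{weakly in}\ L^1_{\rm loc}([0,T)\times\Omega)\ \mbox{for bounded continuous}\ b.
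\end{equation}

\Step{Step 3: Effective viscous flux.} Let $T_1\in C^1[0,\infty)$ be concave, with $T_1(z)=z$ for $z\leq1$ and $T_1(z)=2$ for $z\geq3$. Set $T_k(z)=kT_1(z/k)$. We now take
\[
z_\ep=T_k(\vre)-\av{T_k},\qquad\vc Z_\ep=z_\ep\vue+\av{T_k}(\vue-\vu).
\]
By (H2) and its limit, the corresponding $g_\ep$ tends to zero weakly in $L^2_tL^2_x$. Moreover, $\Grad\Del^{-1}z_\ep\to0$ uniformly on $[0,T]\times\overline\Omega$.

Apply Proposition \ref{P} to $\bfphi_\ep=\zeta\Grad\Del^{-1}z_\ep$. The initial term and all terms with derivatives of $\zeta$ tend to zero. Using \eqref{visc} and writing $\vc m_\ep=\zeta\vre\vue$, we are left with
\begin{align*}
&\intQ{\zeta\big(\pi_\ep-(\mu+\lambda)\Div\vue\big)z_\ep}\\
&\quad=-\intQ{\vc m_\ep\cdot\Grad\Del^{-1}g_\ep}+\intQ{\av{T_k}\mathcal Q[\vc m_\ep]\cdot(\vue-\vu)}\\
&\qquad-\intQ{\vue\cdot\big(\mathcal R[z_\ep]\vc m_\ep-z_\ep\mathcal Q[\vc m_\ep]\big)}+o(1).
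\end{align*}
By \eqref{mom}, both $\vc m_\ep$ and $\av{T_k}\mathcal Q[\vc m_\ep]$ converge strongly in $L^2(0,T;W^{-1,2})$. They are paired with fields tending weakly to zero in $L^2(0,T;W^{1,2})$, and $\vc m_\ep$ has compact support. So the first two integrals tend to zero.

By \eqref{com}, applied for a.a.\ $t$, the commutator tends to zero strongly in $L^2(0,T;W^{-1,2})$. So the third integral tends to zero as well. In view of \eqref{pw},
\begin{equation}\label{flux}
\av{pT_k}-\av p\av{T_k}=(\mu+\lambda)D_k\quad\mbox{a.e. in}\ (0,T)\times\Omega,
\end{equation}
where $D_k$ is the weak $L^2$ limit of $z_\ep\Div\vue$.

\Step{Step 4: Oscillations of the density.} We have
\[
(p(z)-p(z'))(T_k(z)-T_k(z'))\geq a|T_k(z)-T_k(z')|^{\gamma+1}.
\]
Integrating with respect to $\nu\otimes\nu$ and using Jensen's inequality and \eqref{flux}, we find
\begin{equation}\label{W}
W_k:=\av{|T_k-\av{T_k}|^{\gamma+1}}\aleq D_k.
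\end{equation}
Here and below, the constants are independent of $k$. On the other hand, as $\gamma+1>2$,
\[
\intQ{D_k}\aleq\limsup_{\ep\to0}\|z_\ep\|_{L^2_tL^2_x}\aleq\Big(\intQ{W_k}\Big)^{\frac1{\gamma+1}}.
\]
Hence $W_k$ is bounded in $L^1((0,T)\times\Omega)$. Since $\av{T_k}\to\vr$ a.e., Fatou's lemma shows that $W=\av{|z-\vr|^{\gamma+1}}$ is integrable, and
\begin{equation}\label{WD}
\intQ{W}\aleq\liminf_{k\to\infty}\intQ{D_k}.
\end{equation}

\Step{Step 5: Renormalization.} The bounded function $\av{T_k}$ solves
\[
\partial_t\av{T_k}+\Div(\av{T_k}\vu)=G_k,\qquad\av{T_k}(0,\cdot)=T_k(\vr_0),
\]
where $G_k$ is the weak $L^2$ limit of $(T_k(\vre)-\vre T_k'(\vre))\Div\vue$. Let $b\in C^1[0,\infty)$ with $b'=0$ on $[N,\infty)$. By the regularization lemma of DiPerna and Lions \cite{DL}, $(\av{T_k},\vu)$ satisfies the renormalized equation in (H2), with the additional source $b'(\av{T_k})G_k$.

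Let $k\geq2N$. We have $0\leq T_k-zT_k'\leq T_k\one_{z\geq k}$. On the set $\{\av{T_k}\leq N\}$, for $z\geq k$,
\[
T_k(z)-\av{T_k}\geq\tfrac12T_k(z)\geq\tfrac k2.
\]
Therefore
\[
\iint_{\av{T_k}\leq N}|G_k|\dx\dt\aleq\Big(\iint_{\av{T_k}\leq N}\av{T_k^2\one_{z\geq k}}\dx\dt\Big)^{1/2}\aleq\Big(k^{1-\gamma}\intQ{W_k}\Big)^{1/2}\to0
\]
as $k\to\infty$. Thus $(\vr,\vu)$ satisfies (H2) with the datum $\vr_0$.

\Step{Step 6: Strong convergence.} The function
\[
Q_k(z)=z\int_1^z\frac{T_k(s)}{s^2}\,{\rm d}s
\]
is convex, is affine for large $z$, and satisfies $zQ_k'-Q_k=T_k$. It may be used in (H2), as one sees by using $Q_k(z+\frac1n)$ and letting $n\to\infty$.

We do so for $(\vre,\vue)$ and for $(\vr,\vu)$, with test functions independent of $x\in\Omega$. Subtracting and letting $\ep\to0$, we get, for a.a.\ $\tau$,
\[
0\leq\intO{\big(\av{Q_k}-Q_k(\vr)\big)(\tau,\cdot)}=-\int_0^\tau\!\!\intO{D_k}\dt+\int_0^\tau\!\!\intO{\big(T_k(\vr)-\av{T_k}\big)\Div\vu}\dt.
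\]
As $k\to\infty$, the difference $T_k(\vr)-\av{T_k}$ tends to zero a.e. It is dominated by $W^{1/(\gamma+1)}\in L^2_tL^2_x$. Hence $\intQ{D_k}\to0$, and \eqref{WD} gives $W=0$.

Thus $\nu_{t,x}$ is the Dirac mass at $\vr(t,x)$. It follows that $\vre\to\vr$ in $L^1((0,T)\times\Omega)$ and $\av p=p(\vr)$. Proposition \ref{P}, applied to a fixed $\bfphi\in C_c^\infty([0,T)\times\Omega;R^2)$, together with Step 1 and \eqref{pw}, yields the momentum equation \eqref{i2} in $\Omega$, with the datum $\vc m_0$. The energy inequality follows by weak lower semicontinuity. This completes the proof of Theorem \ref{T3}. \qed

\appendix
\section{Appendix}\label{Ap}

We check the hypotheses for a weak solution of the fluid--body system in the sense of Feireisl \cite{F}; the planar formulation is recalled in the appendix of \cite{FRZ1}. Such a solution consists of a velocity $\vue$ and a total density $\vre+\vr^{\mathcal S}_\ep$. Here $\vre$ is carried by the fluid region, and $\vr^{\mathcal S}_\ep$ is transported rigidly with the body. Let $\ep$ be the diameter of the body, $M_\ep$ its mass, and $\vh$ its centre of mass. As $\vh$ lies in the convex hull of the body, $\mathcal S_\ep(t)\subset B_{\ep,t}$.

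On the body, $\vue$ is rigid and $\Div\vue=0$. Hence $\vr^{\mathcal S}_\ep$ solves the renormalized equation of continuity. So does the total density, by definition. If $b(0)=0$, then
\[
b(\vre+\vr^{\mathcal S}_\ep)=b(\vre)+b(\vr^{\mathcal S}_\ep),
\]
and (H2) follows by subtraction. For constant $b$ it is trivial.

The weak momentum balance admits all test functions that are rigid near the body. Take one that equals $\bxi(t)$ there. Since $\int\vr^{\mathcal S}_\ep\vue\dx=M_\ep\vh'$, we obtain the identity in (H6), and in particular (H3).

In the energy inequality, the integral of $H(\vr^{\mathcal S}_\ep)$ over the body is constant in time and cancels. The kinetic energy of the body is at least $\frac12M_\ep|\vh'|^2$. Let $E_\ep$ be the initial energy of the fluid plus the initial kinetic energy of the body. Then (H1)--(H6) hold as soon as $E_\ep$ is bounded. For a driven body, (H1)--(H5) hold in the same way, provided the work of the driving force is bounded and is included in $E_\ep$.

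\end{document}
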